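\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\scrC}{\mathscr{C}}
\newcommand{\frakU}{\mathfrak{U}}
\newcommand{\fch}{\mathfrak{ch}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\ind}{ind}

\title[Floer complex bordism and the resolution of the diagonal]{Floer complex bordism, bulk-deformations, \\ and the resolution of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

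\begin{document}

\begin{abstract}
Blakey and Porcelli proved that the complexified Floer complex bordism of a graded Liouville manifold is computed by its symplectic cohomology bulk-deformed by the Chern character. We give a short proof. The main step is a Grothendieck-Riemann-Roch formula compatible with the breaking of Floer cylinders, which we obtain from an elementary exact sequence of kernels of Cauchy-Riemann operators and one Chern-Simons form. This replaces the $\infty$-categorical and DG-categorical part of the original argument, does not use Bott periodicity, and works at the chain level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and context}
Let $M$ be a Liouville manifold which is \emph{graded}, that is, $2c_1(M)=0$. Its symplectic cohomology is defined by counting rigid Floer cylinders. The higher-dimensional moduli spaces are stably complex manifolds with corners, and they form complex-oriented flow categories in the sense of Abouzaid-Blumberg \cite{AB24}, cf. \cite{CJS95,Lar21,PS24}. By Hedenlund-Oldervoll \cite{HO26}, such flow categories are equivalent to modules over the complex cobordism spectrum $\MU$. The colimit over Hamiltonians of increasing slope is an $\MU$-module $\bbF^{\rm U}$, and $SH^{-*}(M;\MU)=\pi_*\bbF^{\rm U}$ is the \emph{Floer complex bordism} of $M$.

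This is a module over the complex bordism ring $\Omega^{\rm U}_*$. Put $R=\bbC[b_1,b_2,\ldots]$, with $\deg b_\rho=2\rho$, and consider the ring map
\begin{equation}\label{eq:ring}
\Omega^{\rm U}_*\otimes\bbC\to R,\qquad [Y]\mapsto\int_Y\exp\Big(\sum_{\rho\geq1}b_\rho\,\ch_\rho(TY)\Big).
\end{equation}
The left hand side is polynomial on the classes $[\bbC P^k]$ \cite{Mil60}, and the coefficient of $b_k$ in the image of $[\bbC P^k]$ is $(k+1)/k!$. Hence \eqref{eq:ring} is an isomorphism, and $SH^{-*}(M;\MU)\otimes\bbC$ is an $R$-module.

Modules over polynomial rings also arise from the \emph{bulk-deformations} of Fukaya-Oh-Ohta-Ono \cite{FOOO19}, which Siegel \cite{Sie21} adapted to symplectic cohomology. Given classes $\frakU=(\frakU_1,\ldots,\frakU_k)$ in $H^*(M;\bbC)$ of even degrees at least $4$, one counts Floer cylinders with marked points constrained to dual cycles. The result is a module $SH^*_\frakU(M;\bbL)$ over $\bbL=\bbC[\hbar_1,\ldots,\hbar_k]$, where $\deg\hbar_\rho=2-\deg\frakU_\rho$. Blakey and Porcelli \cite{BP26} discovered that the two constructions are related, and used this to show that $\bbF^{\rm U}$ need not be induced from the sphere spectrum; cf. also \cite{Bla26}.

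\subsection{Main results}
We give a new proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{BP26}}]\label{thm:main}
For every graded Liouville manifold $M$ of dimension $2n$, there is an isomorphism of graded $R$-modules
\begin{equation}\label{eq:main}
SH^{-*}(M;\MU)\otimes_\bbZ\bbC\cong SH^{-*}_{\frakU}(M;\bbL)\otimes_\bbC\bbC[b_n,b_{n+1},\ldots],
\end{equation}
where $\frakU=\big(\ch_2(M),\ldots,\ch_n(M)\big)$ and $b_\rho$ acts as $\hbar_\rho$ for $\rho<n$.
\end{thm}

\begin{rem}
We grade both sides homologically. The proof also identifies the chain complexes underlying the two sides, which is left open in \cite[Remark 1.14]{BP26}; cf. Remark \ref{rem:chain}.
\end{rem}

\subsection{Methods}
We keep the outline of \cite{BP26}, together with the twisted complexes introduced there. Each compactified moduli space $\bbF_{xy}$ has a complex index bundle $I$, and a universal curve with projection $\pi$, over which $TM$ pulls back to a bundle $E$. Suitable connections give two closed forms on $\bbF_{xy}$:
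\begin{equation}\label{eq:twoforms}
\fch(I)_{xy}=\sum_{\rho\geq1}b_\rho\,\ch_\rho(I),\qquad
\pi_!\fch(E)_{xy}=\sum_{\rho\geq1}b_\rho\,\pi_!\ch_{\rho+1}(E).
\end{equation}
Integrating the exponential of either one defines a chain complex over $R$. The first computes the left hand side of \eqref{eq:main}, and the second the right hand side.

Since the moduli spaces have corners, it is not enough to know that the two forms are cohomologous on each of them. This is the central difficulty. In \cite{BP26} it is overcome by promoting both constructions to functors on $\infty$-categories of flow categories, passing to DG-categories, and analyzing the resulting autoequivalence through To\"en's classification of DG-functors. Here we write down primitives which are compatible with breaking.

\begin{thm}\label{thm:grr}
There are $R$-valued forms $\eta_{xy}$ on the spaces $\bbF_{xy}$ such that
\[
d\eta_{xy}=\fch(I)_{xy}-\pi_!\fch(E)_{xy},\qquad \eta_{xy}|_{\bbF_{xz}\times\bbF_{zy}}=\eta_{xz}+\eta_{zy}.
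\]
\end{thm}

The model for the proof is classical. If $E$ is a globally generated holomorphic bundle on $\bbC P^1$ and $z_0$ is a point, multiplication and evaluation give an exact sequence
\begin{equation}\label{eq:classical}
0\to H^0\big(E(-1)\big)\xrightarrow{\,z-z_0\,}H^0(E)\to E_{z_0}\to0.
\end{equation}
This comes from Beilinson's resolution of the diagonal \cite{Bei78}, cf. Str\o mme \cite{Str87} for the version in families. As the middle term does not depend on $z_0$, it expresses $E$ in terms of its index; related ideas underlie the approaches to Bott periodicity in \cite{Ati68,LV24}. Our observation is that, on the cylinder and with the right weights, both maps in \eqref{eq:classical} extend continuously to broken cylinders, where they can be computed exactly. The form $\eta$ is then a Chern-Simons transgression \cite{CS74}.

The other steps also become shorter. A linear ODE turns $\eta$ into an isomorphism of complexes (Lemma \ref{lem:concordance}). The same ODE compares differential forms with Morse cycles (Section \ref{sec:bulk}), in place of the interpolating moduli spaces and auxiliary DG-algebra of \cite[Section 6]{BP26}.

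\begin{rem}
We take definitions from \cite{BP26}, but none of its results. The Floer-theoretic inputs are the foundations of the two sides of \eqref{eq:main}: the description of the homotopy groups of a flow category by bordism (Subsection \ref{subsec:chern}), the smooth structure and complex orientation of Floer moduli spaces (Section \ref{sec:curves}), and the usual continuation argument for bulk-deformed symplectic cohomology (Subsection \ref{subsec:bulk}).
\end{rem}

\section{Complex-oriented flow categories}\label{sec:flow}

\subsection{Conventions}\label{subsec:conventions}
Let $\bbX^0\to\bbX^1\to\cdots$ be a sequence of finite complex-oriented flow categories and flow bimodules \cite{AB24}. We treat the categories and the bimodules together. Thus, for $x\in\bbX^\ell$ and $y\in\bbX^\ell$ resp. $y\in\bbX^{\ell+1}$, we have a compact smooth manifold with corners $\bbX_{xy}$ of dimension $|x|-|y|-1$ resp. $|x|-|y|$, whose codimension $1$ faces are the products $\bbX_{xz}\times\bbX_{zy}$. We number the objects $x_1,x_2,\ldots$ so that $\bbX_{x_ix_j}\neq\emptyset$ implies $i<j$.

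A family of forms or bundles on these spaces is \emph{additive} if its restriction to each face $\bbX_{xz}\times\bbX_{zy}$ is the sum of the pullbacks from the two factors. For bundles, the identifications are required to be associative.

The complex orientation consists of an additive family of complex virtual bundles $I_{xy}$, with compatible stable isomorphisms between $I_{xy}$ and $T\bbX_{xy}$, corrected by real virtual vector spaces attached to $x$ and $y$. Orienting these vector spaces orients $\bbX_{xy}$. We use the Koszul convention in which
\begin{equation}\label{eq:boundary}
\partial\bbX_{xy}=\coprod_z(-1)^{\dim\bbX_{xz}}\,\bbX_{xz}\times\bbX_{zy};
\end{equation}
for a bimodule, this means that we orient its spaces as morphism spaces of its cone.

After stabilizing, we may write $I_{xy}=K_{xy}-V_{xy}$, where $K$ is an additive family of vector bundles and
\begin{equation}\label{eq:V}
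V_{x_ix_j}=V_i\oplus\cdots\oplus V_{j-1}
\end{equation}
for Hermitian vector spaces $V_i$.\footnote{Take the $V_i$ large and induct on $\dim\bbX_{xy}$. Since $BU(k)\to BU$ is $2k$-connected, $I_{xy}+V_{xy}$ is represented by a vector bundle extending the one already chosen on the boundary. The same applies to the modules and bordisms below, relative to the choices made on $\bbX$.} We choose additive connections on $K$ by induction on $\dim\bbX_{xy}$. The Chern character form of a connection with curvature $\Omega$ is $\operatorname{tr}\exp(i\Omega/2\pi)$. For $\rho\geq1$ we put $\ch_\rho(I)=\ch_\rho(K)$, so that $\fch(I)$ in \eqref{eq:twoforms} is an additive family of closed forms.

\subsection{Twisted complexes}
The \emph{total degree} of an $R$-valued form is its form degree minus its degree in $R$. The following cocycles and their complexes are those of \cite[Sections 2.2 and 4.2]{BP26}.

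\begin{defin}
A \emph{multiplicative cocycle} $\mu$ is a family of closed $R$-valued forms $\mu_{xy}$ on $\bbX_{xy}$, of total degree $0$, which restrict to $\mu_{xz}\wedge\mu_{zy}$ on the faces. A \emph{concordance} from $\mu^0$ to $\mu^1$ is such a family on the spaces $[0,1]\times\bbX_{xy}$ which restricts to $\mu^0$ and $\mu^1$ at the two ends.
\end{defin}

For example, if $a$ is additive, closed, and of total degree $0$, then $\exp a$ is a multiplicative cocycle.

Put $m_{xy}=\int_{\bbX_{xy}}\mu_{xy}\in R$. This vanishes unless $\dim\bbX_{xy}$ is even, so Stokes' theorem and \eqref{eq:boundary} give $\sum_zm_{xz}m_{zy}=0$. Let $C^\ell(\mu)$ be the free graded $R$-module on the objects of $\bbX^\ell$. Then
\[
\partial x=\sum_{y\in\bbX^\ell}m_{xy}\,y,\qquad c(x)=(-1)^{|x|}\sum_{y\in\bbX^{\ell+1}}m_{xy}\,y
\]
define a differential on $C^\ell(\mu)$ and a chain map $c:C^\ell(\mu)\to C^{\ell+1}(\mu)$. We set
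\[
H_*(\bbX;\mu)=\varinjlim_\ell H_*\big(C^\ell(\mu)\big).
\]
As $R$ is even, changing the maps $c$ by signs which depend only on the parity of the degree does not affect this module. We ignore such signs when comparing direct systems.

\begin{lem}\label{lem:concordance}
A concordance from $\mu^0$ to $\mu^1$ induces isomorphisms $C^\ell(\mu^0)\cong C^\ell(\mu^1)$ of chain complexes over $R$, which commute with the maps $c$ up to homotopy. In particular, $H_*(\bbX;\mu^0)\cong H_*(\bbX;\mu^1)$.
\end{lem}

\begin{proof}
Write the concordance as $\mu^\lambda+d\lambda\wedge\nu^\lambda$. Closedness gives $\partial_\lambda\mu^\lambda=d\nu^\lambda$, and on a face we have $\nu^\lambda_{xy}=\nu^\lambda_{xz}\wedge\mu^\lambda_{zy}+\mu^\lambda_{xz}\wedge\nu^\lambda_{zy}$. Let $m(\lambda)$ and $r(\lambda)$ be the matrices of integrals of $\mu^\lambda$ and $\nu^\lambda$, indexed by the objects of $\bbX^\ell$ and $\bbX^{\ell+1}$. Since $\nu^\lambda$ has odd form degree, Stokes' theorem and \eqref{eq:boundary} give
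\[
\dot m=mr-rm.
\]
The matrix $r$ is strictly triangular, so the solution of $\dot g=gr$, $g(0)=1$, is a finite sum of iterated integrals and is unipotent. The derivative of $gmg^{-1}$ vanishes, whence $m(0)g(1)=g(1)m(1)$. The two diagonal blocks of $g(1)$ are the required isomorphisms; they have degree $0$, and each depends only on the corresponding category. The off-diagonal block is, up to sign, the homotopy.
\end{proof}

\subsection{Chern characters}\label{subsec:chern}
We use the following facts from \cite[Theorem 1.6, Examples 1.7 and 1.8, Section 7]{AB24}. All manifolds in them are compact, with complex orientations compatible with that of $\bbX$.
\begin{enumerate}
\item $\pi_d\bbX^\ell$ is the group of bordism classes of \emph{flow modules}: families of manifolds with corners $W_y$, of dimension $d-|y|$, with faces $W_x\times\bbX_{xy}$. A bordism from $W$ to $W'$ is a family $Y_y$ with faces $W_y$, $W'_y$, and $Y_x\times\bbX_{xy}$. The ring $\Omega^{\rm U}_*$ acts by products.
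\item The image of $[W]$ in $\pi_d\bbX^{\ell+1}$ is represented by a module $W'$ for which there is a family $Y_y$, $y\in\bbX^{\ell+1}$, with faces $W'_y$, $W_x\times\bbX_{xy}$, and $Y_z\times\bbX_{zy}$.
\item Let $x$ be the first object of $\bbX^\ell$, and $\bbX'$ the flow category on the remaining objects. Then $\bbX^\ell$ is the cone of the module $(\bbX_{xy})_y$ over $\bbX'$, so there is an exact sequence
\[
\cdots\to\pi_d\bbX'\to\pi_d\bbX^\ell\to\Omega^{\rm U}_{d-|x|}\to\pi_{d-1}\bbX'\to\cdots.
\]
Up to sign, the maps are extension by the empty set, $W\mapsto W_x$, and $Y\mapsto(Y\times\bbX_{xy})_y$.
\end{enumerate}

\begin{prop}\label{prop:chern}
There is an isomorphism of graded $R$-modules
\[
\varinjlim_\ell\pi_*\bbX^\ell\otimes\bbC\cong H_*\big(\bbX;\exp\fch(I)\big).
\]
\end{prop}

\begin{proof}
Given a flow module $W$, extend the connections additively over the spaces $W_y$, by induction on dimension, and put
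\[
\varphi(W)=\sum_y\Big(\int_{W_y}\exp\fch(I)\Big)y\in C^\ell\big(\exp\fch(I)\big).
\]
Stokes' theorem on the $W_y$ shows that this is a cycle. Connections extend in the same way over the families $Y$ in (1) and (2). Stokes' theorem on these shows that the class of $\varphi(W)$ depends only on $[W]$, not on the connections, and that $\varphi$ commutes with the maps of the two direct systems. By Fubini's theorem, $\varphi$ is linear over \eqref{eq:ring}.

By inspection, $\varphi$ maps the sequence in (3), up to sign, to the long exact sequence of the subcomplex spanned by $\bbX'$, whose quotient is $R\,x$. On the third term it is \eqref{eq:ring}. The five lemma and induction on the number of objects show that $\varphi\otimes\bbC$ is an isomorphism for each $\ell$.
\end{proof}

\section{Universal curves and index bundles}\label{sec:curves}

\subsection{Floer moduli spaces}
We take $S^1=\bbR/2\pi\bbZ$. Choose regular Floer data $(H^\ell,J^\ell)$ on $M$, linear at infinity with slopes increasing to infinity, and regular monotone continuation data from each to the next. The objects of $\bbF^\ell$ are the orbits $x:S^1\to M$ of $H^\ell$, with $|x|=-\deg x$. The space $\bbF_{xy}$ consists of the possibly broken Floer or continuation cylinders with limit $x$ at $s=+\infty$ and $y$ at $s=-\infty$. Let $\pi:\scrC_{xy}\to\bbF_{xy}$ be the universal curve, whose fiber over a broken solution is the disjoint union of its cylinders.

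We use the smooth gluing theorem, cf. \cite{FOOO16}, \cite[Section 6]{Lar21}, and \cite[Section 8]{PS24}, in the following form. In the gluing charts, the $\bbF_{xy}$ are compact smooth manifolds with corners with faces $\bbF_{xz}\times\bbF_{zy}$; the map $\pi$ is a submersion with smooth fiber coordinates $(s,t)$, where $s$ is defined locally and up to translation; and the evaluation map $\scrC_{xy}\to M$ is smooth. With the complex orientation recalled in Subsection \ref{subsec:index}, we obtain a sequence as in Section \ref{sec:flow}, and $\bbF^{\rm U}$ is its colimit. Thus $SH^{-*}(M;\MU)=\varinjlim_\ell\pi_*\bbF^\ell$.

\subsection{The height function}\label{subsec:height}
As in \cite{CJS95,BC07}, we parametrize trajectories by their action. Choose the sign of the action $\mathcal A_H$ so that it increases with $s$ along Floer cylinders. On a non-trivial one, its derivative $\|\partial_su(s,\cdot)\|^2$ is positive by unique continuation. On continuation cylinders the derivative of $\mathcal A_{H_s}(u(s,\cdot))$ has an additional term, which is uniformly bounded and vanishes for large $|s|$. We can therefore choose constants $k_\ell$, and functions $\kappa_\ell(s)$ increasing from $k_{\ell+1}$ to $k_\ell$, so that the \emph{height}
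\[
h=\mathcal A_{H^\ell}\big(u(s,\cdot)\big)+k_\ell\qquad\text{resp.}\qquad h=\mathcal A_{H_s}\big(u(s,\cdot)\big)+\kappa_\ell(s)
\]
satisfies $\partial_sh>0$ on every $\scrC_{xy}$. An orbit $z$ of $H^\ell$ has height $h(z)=\mathcal A_{H^\ell}(z)+k_\ell$. We take the $k_\ell$ to decrease so fast that every orbit of $H^{\ell+1}$ is lower by at least $1$ than every orbit of $H^\ell$.

The map $(\pi,h,t)$ identifies $\scrC_{xy}$ with an open subset of
\[
\overline\scrC_{xy}=\bbF_{xy}\times[h(y),h(x)]\times S^1,
\]
whose points we write as $(u,\sigma,\tau)$. The complement consists of \emph{orbit circles}, one for each orbit at which $u$ begins, breaks, or ends. Over a face $\bbF_{xz}\times\bbF_{zy}$, the parts $\sigma\geq h(z)$ and $\sigma\leq h(z)$ are pulled back from $\overline\scrC_{xz}$ and $\overline\scrC_{zy}$.

Put $N=\bbR\times S^1\times M$. By the definition of Gromov convergence, height, angle, and evaluation give a continuous map $e:\overline\scrC_{xy}\to N$. It takes orbit circles to the circles $\{(h(z),t,z(t)):t\in S^1\}$, which are disjoint and form a locally finite family. Let $O\subset N$ be a closed tubular neighborhood of their union.

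Fix a Hermitian structure on $TM$ compatible with the symplectic form, and pull $TM$ back to $N$. Extend the chosen trivializations along the orbits over $O$, and choose a Hermitian connection $\nabla$ which is trivial over $O$. Then $E=e^*TM$ is trivialized, with trivial connection, near the orbit circles. It is therefore a smooth bundle with connection on all of $\overline\scrC_{xy}$. Integration over $[h(y),h(x)]\times S^1$ defines the additive family of closed forms $\pi_!\fch(E)$ in \eqref{eq:twoforms}.

\subsection{Cauchy-Riemann operators}\label{subsec:index}
On each fiber of $\scrC_{xy}$, consider the complex-linear Fredholm operator
\[
D=\nabla_s+i\nabla_t-\tfrac12:W^{1,2}(E)\to L^2(E).
\]
On a broken cylinder this means the direct sum over the components. By Fourier expansion, $D$ is invertible whenever the bundle and connection are pulled back from $\bbR$.

We need linear gluing, cf. \cite{FH93}, in a form which involves no choice of gluing maps. A \emph{family of broken cylinders} over a compact metrizable space assigns to each point $p$ a finite chain of cylinders. The fibers near $p$ are required to arise from the fiber over $p$ by joining some consecutive ends with necks, whose lengths tend to infinity at $p$. Each compact part of the fiber over $p$ is thus identified with a part of the nearby fibers. This topologizes the total space and gives a meaning to $C^\infty_{\rm loc}$-convergence.

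\begin{lem}\label{lem:gluing}
On a family of broken cylinders, consider operators
\[
L_p:W^{1,2}(E)\oplus V\to L^2(E),\qquad L_p(\xi,v)=\big(\nabla_s+i\nabla_t+\delta_p(s)\big)\xi-f_p(v),
\]
where $\dim V<\infty$, the function $\delta_p$ is real with limits $\pm\frac12$ on the ends, and all coefficients vary continuously in $C^\infty_{\rm loc}$. Suppose that, outside a compact subset of the total space, the bundle and connection are trivial, $f_p=0$, and $\frac14\leq|\delta_p|\leq\frac12$. Then $\ind L_p$ is locally constant, and the set where $L_p$ is onto is open. Over this set the kernels, with the $C^\infty_{\rm loc}$-topology, form a vector bundle on which the inner product of $L^2\oplus V$ is continuous.
\end{lem}

\begin{proof}
The first assertion is the additivity of the index. On a neck $[s_0,s_1]\times S^1$ outside the compact set, the Fourier coefficients of a solution satisfy $\xi_k'=(k-\delta_p)\xi_k$, with $|k-\delta_p|\geq\frac14$. Hence
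\[
\|\xi(s)\|^2\leq e^{-(s-s_0)/2}\|\xi(s_0)\|^2+e^{-(s_1-s)/2}\|\xi(s_1)\|^2,
\]
and similarly on the ends. So no $L^2$-mass escapes into necks or ends. By elliptic estimates, if $p_j\to p$, orthonormal families in $\ker L_{p_j}$ subconverge to an orthonormal family in $\ker L_p$. If $L_p$ is onto, this gives $\dim\ker L_{p_j}\leq\ind L_{p_j}$ for large $j$, so $L_{p_j}$ is onto, and orthonormal bases subconverge to orthonormal bases. Recording $v$ and the values of $\xi$ at finitely many points then embeds the kernels near $p$ as a continuous family of subspaces of a fixed finite-dimensional space.
\end{proof}

We now choose spaces $V_{xy}$ as in \eqref{eq:V} and linear maps $f_{xy}:V_{xy}\to C^\infty_c(\scrC_{xy};E)$ such that $f_{xy}=f_{xz}\oplus f_{zy}$ over the faces and $(\xi,v)\mapsto D\xi-f_{xy}(v)$ is onto on every fiber. This is done by induction on $\dim\bbF_{xy}$. Any extension of $f_{xy}$ from the boundary gives surjectivity near the boundary, by Lemma \ref{lem:gluing}. Over the remaining compact set, finitely many sections supported over the interior span all the cokernels. If $x=x_i$, we add their span to $V_i$ and extend the other maps $f$ by zero. Each $V_i$ is enlarged only finitely often. The kernels
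\[
K_{xy}=\{(\xi,v):D\xi=f_{xy}(v)\}
\]
are then vector bundles, and $K_{xy}$ is equal to $K_{xz}\oplus K_{zy}$ over each face. We give them additive smooth structures and connections, again by induction.

The complex orientation of $\bbF$ is defined by deforming the linearized Floer operators to complex-linear ones. We need only two features of it: its complex virtual bundle is the index bundle $I_{xy}=K_{xy}-V_{xy}$ of $D$, and it induces the usual coherent orientations. (In \cite[Sections 3.6 and 3.7]{BP26}, one first adds to $E$ a trivial bundle and a bundle pulled back from the line $t=0$. Since $D$ is invertible on both, this does not change $I$.)

\section{Homotopy coherent Grothendieck-Riemann-Roch}

\subsection{An exact sequence}
Fix $x$ and $y$, and drop them from the notation where possible. Given $(u,\sigma)\in\bbF_{xy}\times[h(y),h(x)]$, mark the circle of height $\sigma$ in the domain of $u$. If this is an orbit circle, first insert there a \emph{trivial cylinder}, carrying the trivial bundle and connection and $f=0$, and mark any of its circles. The insertion does not change $K_u$. As $(u,\sigma)$ approaches an orbit circle, the marked circle runs off along a neck or an end, so we obtain a family of broken cylinders over $\bbF_{xy}\times[h(y),h(x)]$.

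Translate $s$ so that the marked circle is $s=0$. Let $\chi=e^s/(1+e^s)$ on the marked component, $\chi=0$ on the components below it, and $\chi=1$ on those above it. Put
\[
\alpha=1-\chi,\qquad\beta=e^{it}\chi,\qquad g_\tau=\alpha-e^{-i\tau}\beta\quad(\tau\in S^1).
\]
On every component $\partial_s\chi=\chi(1-\chi)$, and consequently
\begin{equation}\label{eq:intertwine}
(D+\chi)(\alpha\xi)=\alpha D\xi,\qquad(D+\chi)(\beta\xi)=\beta D\xi.
\end{equation}
On the marked component $g_\tau=(1-e^{s+i(t-\tau)})/(1+e^s)$, and elsewhere $|g_\tau|=1$. Thus $g_\tau$ has a single simple zero, at $(0,\tau)$, and is bounded away from zero outside any neighborhood of it. It plays the role of $z-z_0$ in \eqref{eq:classical}. The role of $H^0(E)$ is played by
\[
F_{u,\sigma}=\big\{(\zeta,v_0,v_1)\in W^{1,2}(E)\oplus V\oplus V:(D+\chi)\zeta=\alpha f(v_0)+\beta f(v_1)\big\},
\]
which does not depend on $\tau$.

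\begin{lem}\label{lem:exact}
The spaces $F_{u,\sigma}$ form a vector bundle. For every $(u,\sigma,\tau)\in\overline\scrC_{xy}$, the sequence
\[
0\to K_u\xrightarrow{\ \iota_\tau\ }F_{u,\sigma}\xrightarrow{\ \varpi_\tau\ }V\oplus E_{u,\sigma,\tau}\to0
\]
is exact, where
\[
\iota_\tau(\xi,v)=(g_\tau\xi,\,v,\,-e^{-i\tau}v),\qquad
\varpi_\tau(\zeta,v_0,v_1)=\big(v_1+e^{-i\tau}v_0,\,\zeta(0,\tau)\big).
\]
\end{lem}

\begin{proof}
By \eqref{eq:intertwine}, $\iota_\tau$ lands in $F_{u,\sigma}$. It is injective, and $\varpi_\tau\iota_\tau=0$. Suppose that $\varpi_\tau(\zeta,v_0,v_1)=0$. Then $(D+\chi)\zeta=g_\tau f(v_0)$, and the smooth section $\zeta$ vanishes at the zero of $g_\tau$. So $\xi=\zeta/g_\tau$ is bounded and square integrable, and it solves $D\xi=f(v_0)$ away from one point. Being bounded, it solves this equation weakly everywhere. By elliptic regularity $(\xi,v_0)\in K_u$, which proves exactness in the middle. In particular,
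\begin{equation}\label{eq:dim}
\dim F_{u,\sigma}\leq\dim K_u+\dim V+n.
\end{equation}

On a marked trivial cylinder, Fourier expansion shows that $D+\chi$ is onto, with kernel $\{\zeta_0/\cosh(s/2):\zeta_0\in\bbC^n\}$. Hence $\ind(D+\chi)=\ind D+n$ at $\sigma=h(x)$, and so everywhere by Lemma \ref{lem:gluing}. The right hand side of \eqref{eq:dim} is therefore the index of the operator whose kernel is $F_{u,\sigma}$. It follows that this operator is onto and that \eqref{eq:dim} is an equality. Thus $\varpi_\tau$ is onto, and $F$ is a vector bundle by Lemma \ref{lem:gluing}.
\end{proof}

\subsection{Compatibility with breaking}
Let $G=K\oplus V\oplus E$, a bundle over $\overline\scrC_{xy}$. Multiplication and evaluation are continuous in $C^\infty_{\rm loc}$, and the inner products on $K$ and $F$ are continuous. Using the adjoint of $\iota_\tau$, Lemma \ref{lem:exact} therefore gives a continuous family of isomorphisms
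\[
\Theta_\tau=(\iota_\tau^*,\varpi_\tau):F_{u,\sigma}\to G_{u,\sigma,\tau}.
\]

We compute $\Theta$ on the boundary of $\overline\scrC_{xy}$. There, part of the broken cylinder lies entirely below or entirely above the marked component, and contributes an orthogonal summand to $F$. For the moment, let $K$ and $V$ refer to this part, and let $P:K\to V$ be the projection $(\xi,v)\mapsto v$.
\begin{itemize}
\item If the part lies below, then $\chi=0$. The map $(\zeta,v_0,v_1)\mapsto((\zeta,v_0),v_1)$ identifies the summand isometrically with $K\oplus V$. We have $\iota_\tau k=(k,-e^{-i\tau}Pk)$ and $\varpi_\tau(k,v)=e^{-i\tau}Pk+v$.
\item If it lies above, then $\chi=1$, and we use $(\zeta,v_0,v_1)\mapsto((e^{-it}\zeta,v_1),v_0)$. We have $\iota_\tau k=(-e^{-i\tau}k,Pk)$ and $\varpi_\tau(k,v)=Pk+e^{-i\tau}v$.
\end{itemize}
So $\Theta_\tau$ acts on the summand by
\[
A_\tau=\begin{pmatrix}1&-e^{i\tau}P^*\\ e^{-i\tau}P&1\end{pmatrix}
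\qquad\text{resp.}\qquad
B_\tau=\begin{pmatrix}-e^{i\tau}&P^*\\ P&e^{-i\tau}\end{pmatrix}.
\]
Both are invertible for \emph{any} linear map $P$, since $A_\tau-1$ is skew-adjoint and $B_\tau=\operatorname{diag}(-e^{i\tau},e^{-i\tau})A_{-\tau}$. A marked trivial cylinder contributes a summand $\bbC^n$ on which $\Theta_\tau$ is the identity. Altogether,
\begin{equation}\label{eq:theta}
\Theta_{xy}=\begin{cases}
A_{xy}\oplus1_E&\text{at }\sigma=h(x),\\
B_{xy}\oplus1_E&\text{at }\sigma=h(y),\\
\Theta_{xz}\oplus A_{zy}&\text{over }\bbF_{xz}\times\bbF_{zy},\ \sigma\geq h(z),\\
B_{xz}\oplus\Theta_{zy}&\text{over }\bbF_{xz}\times\bbF_{zy},\ \sigma\leq h(z).
\end{cases}
\end{equation}

Next we eliminate $F$ and $P$. Let $\Lambda_{xy}$ be the automorphism $\operatorname{diag}(e^{i\tau},e^{-i\tau})$ of $K_{xy}\oplus V_{xy}$.

\begin{lem}\label{lem:psi}
There are isomorphisms $\Psi_{xy}:G_{u,\sigma,0}\to G_{u,\sigma,\tau}$, depending smoothly on $(u,\sigma,\tau)\in\overline\scrC_{xy}$, which satisfy \eqref{eq:theta} with $(\Psi,1,\Lambda)$ in place of $(\Theta,A,B)$.
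\end{lem}

\begin{proof}
The continuous isomorphisms $\Theta_\tau\Theta_0^{-1}$ satisfy \eqref{eq:theta} with $A_\tau A_0^{-1}$ and $B_\tau B_0^{-1}$ in place of $A$ and $B$. Scaling $P$ to zero deforms these two automorphisms to $1$ and $\Lambda$. The deformation is additive over the faces, because $P$ is.

By induction on $\dim\bbF_{xy}$, we extend it to a homotopy of $\Theta_\tau\Theta_0^{-1}$ which satisfies \eqref{eq:theta} at all times, and whose final map is smooth and independent of $\sigma$ near $h(x)$ and $h(y)$. In the inductive step, \eqref{eq:theta} prescribes the homotopy on $\partial\overline\scrC_{xy}$. The prescriptions agree on overlaps, by additivity and the inductive hypothesis. The homotopy extension property extends the homotopy over $\overline\scrC_{xy}$. On each face the final map is smooth, also across $\sigma=h(z)$, and is independent of $\sigma$ near $h(x)$ and $h(y)$. By smooth approximation, it is homotopic relative to the boundary to an isomorphism with the same two properties on all of $\overline\scrC_{xy}$.
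\end{proof}

\subsection{The Chern-Simons form}

\begin{proof}[Proof of Theorem \ref{thm:grr}]
Let $\nabla^0$ be the direct sum connection on $G=K\oplus V\oplus E$, trivial on $V$. Let $\nabla'$ be its pullback under $(u,\sigma,\tau)\mapsto(u,\sigma,0)$, and put $\nabla^1=\Psi\nabla'\Psi^{-1}$. Consider the connection $\widetilde\nabla=(1-\lambda)\nabla^0+\lambda\nabla^1$ on the pullback of $G$ to $\bbF_{xy}\times Q$, where
\[
Q=[0,1]\times[h(y),h(x)]\times S^1
\]
is oriented by $d\lambda\wedge d\sigma\wedge d\tau$. Define a form of total degree $-1$ on $\bbF_{xy}$ by
\[
\eta_{xy}=\pm\sum_{\rho\geq1}b_\rho\int_Q\ch_{\rho+1}(\widetilde\nabla).
\]
The sign is the universal one for which Stokes' theorem reads $d\eta_{xy}=\sum_\rho b_\rho\int_{\partial Q}\ch_{\rho+1}(\widetilde\nabla)$. The four faces of $Q$ contribute as follows.
\begin{enumerate}
\item At $\lambda=0$ we get $-\pi_!\fch(E)$, since $K\oplus V$ and its connection are pulled back from $\bbF_{xy}$.
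\item At $\lambda=1$ we get $0$, since $\ch(\nabla^1)=\ch(\nabla')$ does not involve $d\tau$.
\item At $\sigma=h(x)$ we get $0$, since $\Psi=1$ and $\widetilde\nabla$ is pulled back from $\bbF_{xy}$.
\item The face $\sigma=h(y)$ is oriented by $d\lambda\wedge d\tau$. On it $\Psi=\Lambda\oplus1_E$, so $\widetilde\nabla$ is $\nabla^0-i\lambda\,d\tau$ on $K$, is $d+i\lambda\,d\tau$ on $V$, and is trivial on $E$. Hence
\[
\ch(\widetilde\nabla)=\ch(K)\Big(1+\frac{d\lambda\wedge d\tau}{2\pi}\Big)+\dim V\Big(1-\frac{d\lambda\wedge d\tau}{2\pi}\Big)+n,
\]
and we get $\sum_{\rho\geq1}b_\rho\,\ch_\rho(K)=\fch(I)$.
\end{enumerate}
This proves the formula for $d\eta$.

Over a face $\bbF_{xz}\times\bbF_{zy}$, cut $Q$ at $\sigma=h(z)$. By Lemma \ref{lem:psi}, on the upper half $\widetilde\nabla_{xy}$ is the direct sum of $\widetilde\nabla_{xz}$ and a connection on $K_{zy}\oplus V_{zy}$ which is pulled back along the map forgetting $\sigma$. The Chern character of the latter does not involve $d\sigma$, so the upper half contributes $\eta_{xz}$. In the same way, the lower half contributes $\eta_{zy}$.
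\end{proof}

\section{de Rham to Morse bulk-deformations}\label{sec:bulk}

\subsection{Bulk-deformed symplectic cohomology}\label{subsec:bulk}
We recall the definition from \cite[Section 4.2]{Sie21}, in the Morse-theoretic form of \cite[Section 5]{BP26}. Fix a Morse-Smale pair on $M$ whose gradient points outwards on the cylindrical end. Let $S_\rho$ be the union of the stable manifolds of codimension at least $2\rho+2$; this is a closed set. For $\rho<n$, represent $\ch_{\rho+1}(M)$ by a Morse cycle $Z_\rho$, viewed as a complex linear combination of cooriented stable manifolds of codimension $2\rho+2$. Intersection with $Z_\rho$ is a class in $H^{2\rho+2}(M,M-S_\rho;\bbC)$ which lifts $\ch_{\rho+1}(M)$. For $\rho\geq n$, put $Z_\rho=0$.

For a multi-index $\bq=(q_1,q_2,\ldots)$, write $q=\sum q_\rho$, $b^\bq=\prod b_\rho^{q_\rho}$, and $\bq!=\prod q_\rho!$. Let $\rho(1)\leq\cdots\leq\rho(q)$ be the sequence in which each $\rho$ occurs $q_\rho$ times. After reversing the grading and setting $\hbar_\rho=b_\rho$, the bulk-deformed differentials and continuation maps have coefficients
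\begin{equation}\label{eq:bulk}
\sum_\bq\frac{b^\bq}{\bq!}\,\#_{xy}(\bq).
\end{equation}
Here $\#_{xy}(\bq)$ is the weighted count of rigid solutions $u$ from $x$ to $y$ with marked points $p_1,\ldots,p_q$ such that $u(p_i)\in Z_{\rho(i)}$. For transversality, the Hamiltonian term and the almost complex structure depend on the stable marked domain, consistently with breaking.

We prefer to perturb the constraints, so we enlarge the class of data. Choose a ball $B$ about $0$ in some $\bbR^k$ and a smooth map $\phi:B\times M\to M$ such that $\phi_0={\rm id}$ and $w\mapsto\phi_w(p)$ is a submersion for each $p$. For instance, exponentiate small linear combinations of vector fields spanning $TM$. We allow the constraints
\begin{equation}\label{eq:constraint}
\phi_{w_i}\big(u(p_i)\big)\in Z_{\rho(i)},
\end{equation}
where the \emph{displacements} $w_i\in B$ are consistent functions of the marked domain. We keep the usual conditions on the equation along the ends and at infinity in $M$. Near marked points and interior nodes, however, we ask only that its coefficients be smooth on the universal stable curve. The unperturbed equation, pulled back by collapsing sphere components, is then allowed.

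\begin{lem}\label{lem:invariance}
Any regular consistent data of this kind compute $SH^*_\frakU(M;\bbL)$.
\end{lem}

\begin{proof}
The data of \cite{Sie21,BP26} belong to our class, with $w=0$. We check that the usual proof of independence of the data \cite[Section 4.2]{Sie21} applies to the whole class. The choices on a given domain form a contractible space, so consistent data extend from the boundary of a family of domains, and generic extensions are regular. The displacements do not enter the equation, so the energy bounds, the maximum principle, and Gromov compactness are as before. By exactness, the only sphere components are those of the stable domain. They occur in codimension $2$, so they are absent in dimensions at most $1$ and are never glued; in particular, no normalization of the equation near them is needed. The ends of a $1$-dimensional moduli space are thus breakings at orbits and breakings of gradient lines, and the latter cancel because each $Z_\rho$ is a cycle. Hence any two choices are related by continuation maps which, up to homotopy, are mutually inverse and commute with the maps of the direct systems.
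\end{proof}

\subsection{Choice of displacements}
As $S_1$ has codimension at least $4$, we may choose the Hamiltonians $H^\ell$ so that their orbits miss it. Put $\widehat S_\rho=\bbR\times S^1\times S_\rho\subset N$, and take the neighborhood $O$ of Subsection \ref{subsec:height} disjoint from $\widehat S_1$. Choose closed balls $B_\ell\subset B$ about $0$ so small that $(h(z),t,\phi_w(z(t)))$ is interior to $O$ whenever $w\in B_\ell$ and $z$ is an orbit of $H^\ell$.

We leave the equations unperturbed. For each equation and each $q$, we choose a smooth map $(w_1,\ldots,w_q):(\bbR\times S^1)^q\to B^q$. For the Floer equation of $H^\ell$, it is translation-invariant with values in $B_\ell^q$. Consistency means the following: if the points fall into two groups separated by a sufficiently large gap in $s$, then their displacements are those assigned to the two groups separately, with the induced orders. For a continuation equation, the circle $s=0$ counts as a member of one group, and the other group uses the data of the corresponding Floer equation.

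The $w_i$ are then smooth functions on the $q$-fold fiber product $\scrC^q_{xy}$ of $\scrC_{xy}$ over $\bbF_{xy}$. For $\lambda\in[0,1]$, define
\[
e_i^\lambda:\scrC^q_{xy}\to N,\qquad e_i^\lambda(u,p_1,\ldots,p_q)=\big(h(p_i),\,t(p_i),\,\phi_{\lambda w_i}(u(p_i))\big).
\]
If $p_i$ is close to an orbit circle of $H^\ell$, consistency puts $w_i$ in $B_\ell$, so $e_i^\lambda$ is interior to $O$. Therefore
\begin{equation}\label{eq:compact}
\big\{e_i^\lambda\notin\operatorname{int}O\text{ for all }i\big\}\subset[0,1]\times\scrC^q_{xy}\quad\text{is compact.}
\end{equation}
Likewise, no marked point on a trivial cylinder satisfies \eqref{eq:constraint}.

By induction on $q$, a generic choice is regular in expected dimensions at most $1$. Where the displacements are prescribed by consistency, regularity is inherited from smaller $q$, provided the gap is taken large. Elsewhere it follows from Sard's theorem, because $\phi$ is a submersion in $w$ and the $w_i$ can be varied independently, even where marked points coincide. In particular, in these dimensions no solution has coincident marked points, so there are no constant sphere components.

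\subsection{The comparison}

\begin{prop}\label{prop:bulk}
The cocycle $\exp\pi_!\fch(E)$ is concordant to a multiplicative cocycle whose integrals are the coefficients \eqref{eq:bulk} for the data just chosen.
\end{prop}

\begin{proof}
We first express the counts as integrals. Suppose that $(x,y,\bq)$ has expected dimension $0$. By regularity, $(e_1^1,\ldots,e_q^1)$ maps no boundary point of $\scrC^q_{xy}$ into $\prod_i\widehat S_{\rho(i)}$. By \eqref{eq:compact}, the same holds with $\widehat S_\rho$ replaced by a sufficiently thin closed neighborhood $U_\rho$ disjoint from $O$. For each $(x,y)$ there are finitely many such $\bq$, and the intervals $[h(y),h(x)]$ form a locally finite family, so one choice of the $U_\rho$ works for all $(x,y,\bq)$.

Represent the class of $Z_\rho$ in $H^{2\rho+2}(N,N-U_\rho;\bbC)$ by a closed form $\gamma_\rho$ supported in $U_\rho$, with $\gamma_\rho=0$ for $\rho\geq n$. Then
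\begin{equation}\label{eq:count}
\#_{xy}(\bq)=\int_{\scrC^q_{xy}}\bigwedge_{i=1}^q(e_i^1)^*\gamma_{\rho(i)}.
\end{equation}
Indeed, the product of the pulled back relative classes has compact support in the interior of $\scrC^q_{xy}$, and both sides evaluate it on the fundamental class.

The forms $\gamma_\rho$ and $\ch_{\rho+1}(\nabla)$ on $N$ are cohomologous, and both vanish on $O$. Write $\gamma_\rho-\ch_{\rho+1}(\nabla)=d\vartheta_\rho$. The restriction $\vartheta_\rho|_O$ is closed of degree at least $3$, hence exact, since $O$ retracts onto a disjoint union of circles. Subtracting an exact form, we may assume that $\vartheta_\rho|_O=0$. Then
\[
\widetilde\gamma_\rho=\ch_{\rho+1}(\nabla)+d(\lambda\vartheta_\rho)
\]
is a closed form on $[0,1]\times N$ which vanishes on $[0,1]\times O$. Define a form on $[0,1]\times\bbF_{xy}$ by
\[
\mu_{xy}=\sum_\bq\frac{b^\bq}{\bq!}\int_{\scrC^q_{xy}/\bbF_{xy}}\bigwedge_{i=1}^q(\lambda,e_i^\lambda)^*\widetilde\gamma_{\rho(i)}.
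\]
The sum is finite for degree reasons, and the integrands have compact support by \eqref{eq:compact}. Hence $\mu_{xy}$ is smooth, closed, and of total degree $0$.

Over a face $\bbF_{xz}\times\bbF_{zy}$, the fiber of $\scrC^q_{xy}$ is a disjoint union over the ways of distributing the marked points between the two factors. There are $\bq!/(\bq'!\,\bq''!)$ distributions of type $\bq=\bq'+\bq''$. By consistency, each contributes the product of the fiber integrals for $(x,z,\bq')$ and $(z,y,\bq'')$. Thus $\mu$ is multiplicative, that is, it is a concordance.

At $\lambda=0$ the displacements disappear, and Fubini's theorem gives $\mu^0=\exp\pi_!\fch(E)$. At $\lambda=1$, \eqref{eq:count} shows that the integral of $\mu^1_{xy}$ is \eqref{eq:bulk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:grr}, the family $\exp\big(\pi_!\fch(E)+d(\lambda\eta)\big)$ is a concordance from $\exp\pi_!\fch(E)$ to $\exp\fch(I)$. Let $\mu^1$ be the cocycle given by Proposition \ref{prop:bulk}. Proposition \ref{prop:chern} and two applications of Lemma \ref{lem:concordance} give isomorphisms of graded $R$-modules
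\[
SH^{-*}(M;\MU)\otimes\bbC\cong H_*\big(\bbF;\exp\fch(I)\big)\cong H_*\big(\bbF;\exp\pi_!\fch(E)\big)\cong H_*(\bbF;\mu^1).
\]
The coefficients \eqref{eq:bulk} involve only $b_1,\ldots,b_{n-1}$. So the direct system $C^\ell(\mu^1)$ is the system of bulk-deformed Floer complexes tensored with $\bbC[b_n,b_{n+1},\ldots]$. By Lemma \ref{lem:invariance}, $H_*(\bbF;\mu^1)$ is the right hand side of \eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:chain}
Lemma \ref{lem:concordance} provides isomorphisms of chain complexes
\[
C^\ell\big(\exp\fch(I)\big)\cong CF^{-*}_\frakU(M;H^\ell,J^\ell;\bbL)\otimes_\bbC\bbC[b_n,b_{n+1},\ldots],
\]
together with homotopies relating them to the continuation maps. These assemble into an $R$-linear quasi-isomorphism of the two mapping telescopes.
\end{rem}

\end{document}
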